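\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\Sob}{\mathrm{H}}
\newcommand{\Hol}{\mathrm{C}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\begin{document}

\title{A short construction of solitary and periodic waves\\ in equations of Whitham type with rough nonlinearities}
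\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Hildrum's existence theorems for small solitary and periodic traveling waves of
\[
u_t+(Lu+n(u))_x=0,
\]
with $L$ a smoothing Fourier multiplier and $n$ an inhomogeneous, locally Lipschitz nonlinearity. We recover the prescribed $\Leb^2$ norm, the two-sided estimates for speed and amplitude, the whole range of Sobolev indices and the uniformity in the period. The waves maximise a quotient of energy and mass over a ball in $\Leb^2$, and the line and the circle are treated at once. Convexity produces a maximiser, and a difference estimate controls its size. No penalisation, long-period limit, subadditivity inequality, concentration-compactness principle or fractional Sobolev chain rule is needed.
\end{abstract}

\section{Introduction}

\subsection{Background}

A wave of permanent form $u(x-\nu t)$ solves the evolution equation $u_t+(Lu+n(u))_x=0$ whenever its profile satisfies
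\begin{equation}\label{eq:wave}
Lu-\nu u+n(u)=0.
\end{equation}
The guiding example is Whitham's water-wave model~\cite{Whi}, in which $n(u)=u^2$ and $L$ has the symbol $\sqrt{\tanh(\xi)/\xi}$. Because this symbol decays, the energy controls no derivatives of $u$. This is the main obstacle to a variational treatment of~\eqref{eq:wave}.

Periodic Whitham waves were found by Ehrnström and Kalisch~\cite{EK}. Ehrnström, Groves and Wahlén~\cite{EGW} then obtained small solitary waves for a class of smooth symbols and $\Hol^2$ nonlinearities. Hildrum~\cite{Hil} extended their method to integrable kernels, Lipschitz nonlinearities of any subcritical superlinear order, and fractional Sobolev spaces.

Other constructions are known in special cases. Stefanov and Wright~\cite{SW} give a brief argument based on the implicit function theorem. It rests on the nondegeneracy of the KdV soliton and requires $n\in\Hol^{2,1}$ and, in the notation below, $\ell=q=1$. For the Whitham equation itself, solitary waves beyond the small-amplitude regime have been obtained by global bifurcation~\cite{TWW}, as limits of periodic waves~\cite{ENW}, and by maximisation in an Orlicz space~\cite{AES}. These works exploit positivity and monotonicity of the kernel. To our knowledge, the only proof of the theorems in~\cite{Hil} in their full generality is the original one. Our purpose is to give a simpler one.

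\subsection{Assumptions and main results}

Let $\langle\xi\rangle\coloneqq\sqrt{1+\xi^2}$ and let $\widehat{\,\cdot\,}$ be the unitary Fourier transform. The notation $A\lesssim B$ means $A\leq CB$, and $A\eqsim B$ means $A\lesssim B\lesssim A$. Constants may depend on $L$, $n$ and the regularity indices, but never on the mass $\mu$ or the period $P$.

\begin{description}
\item[$\mathrm{A}_1$: Dispersion.]
We have $\widehat{Lu}=\m\widehat u$ for an even symbol $\m\colon\R\to\R$ such that
\begin{enumerate}
\item[i)] $\abs{\m(\xi)}\lesssim\langle\xi\rangle^\sigma$ for some $\sigma<0$;
\item[ii)] $\m=\widehat K$ for some $K\in\Leb^1(\R)$, so that $Lu=(2\pi)^{-1/2}K*u$;
\item[iii)] $\m(0)>0$, $\m(\xi)<\m(0)$ for $\xi\neq0$, and $\m(\xi)=\m(0)-d\,\xi^{2\ell}+\mathcal O(\abs\xi^{2\ell+2})$ as $\xi\to0$, for some $d>0$ and some integer $\ell\geq1$.
\end{enumerate}
\item[$\mathrm{A}_2$: Nonlinearity.]
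The function $n\colon\R\to\R$ is locally Lipschitz, and for some $q\in(0,4\ell)$,
\[
n(x)=n_q(x)+o(\abs x^{1+q})\qquad\text{and}\qquad n'(x)=\mathcal O(\abs x^q)\ \text{ a.e.}\qquad\text{as }x\to0.
\]
Here $n_q(x)=\gamma\abs x^{1+q}$ with $\gamma\neq0$, or $n_q(x)=\gamma x\abs x^q$ with $\gamma>0$.
\end{description}

Call an index $s$ \emph{admissible} if $0\leq s\leq1$, or if $s>1$ and $n\in\Hol^\varsigma_{\mathrm{loc}}$ for some $\varsigma>s$. Put
\[
\alpha\coloneqq\frac{2\ell}{4\ell-q}\qquad\text{and}\qquad\beta\coloneqq\frac{q}{4\ell-q},
\]
and note for later use that
\begin{equation}\label{eq:exponents}
1+\beta=2\alpha,\qquad 2\ell\beta=q\alpha,\qquad 2-\frac q{2\ell}=\frac1\alpha .
\end{equation}
Under $\mathrm A_1$ and $\mathrm A_2$ we prove the following two results.

\begin{theorem}[Periodic traveling waves]\label{thm:periodic}
There are $\mu_\star,C_\star>0$ with the following property. If $0<\mu<\mu_\star$ and $P\geq P_\mu\coloneqq C_\star\mu^{-\beta}$, then \eqref{eq:wave} has a nonconstant, bounded, $P$-periodic solution $u$ with $\norm u_{\Leb^2_P}^2=2\mu$ and speed $\nu>\m(0)$. It lies in $\Sob^s_P$ for every admissible $s$, and, uniformly in $P$,
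\[
\nu-\m(0)\eqsim\mu^{q\alpha}\eqsim\norm u_\infty^q\qquad\text{and}\qquad\norm u_{\Sob^s_P}\eqsim\mu^{1/2}.
\]
\end{theorem}

\begin{theorem}[Solitary waves]\label{thm:solitary}
There is $\mu_\star>0$ such that, if $0<\mu<\mu_\star$, then \eqref{eq:wave} has a bounded solution $u$ on $\R$ that vanishes at infinity, with $\norm u_{\Leb^2}^2=2\mu$ and speed $\nu>\m(0)$. It lies in $\Sob^s$ for every admissible $s$, and
\[
\nu-\m(0)\eqsim\mu^{q\alpha}\eqsim\norm u_\infty^q\qquad\text{and}\qquad\norm u_{\Sob^s}\eqsim\mu^{1/2}.
\]
\end{theorem}

These statements contain \cite[Theorems~1.2 and~1.3]{Hil}, together with the extensions noted there to $s=1$ for Lipschitz $n$ and to all $s$ for polynomial $n$. They say slightly more, since $P_\mu$ is explicit and one wave serves for all admissible $s$. We also do without the restrictions $s>\frac12-\abs\sigma$ and $\varsigma<1+q$, and without the smallness conditions imposed in~\cite{Hil} on the derivatives of $n-n_q$.

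\subsection{Outline of the variational method}

The proof in~\cite{Hil} first solves a penalised periodic problem in a ball of $\Sob^s_P$. From its solutions it builds a minimising sequence on the line. It then derives estimates for near-minimisers, deduces strict subadditivity, and applies the principle of Lions~\cite{Lio}. The nonlinearity is handled with a composition theorem of Runst and Sickel~\cite{RS}.

We instead cut off $n$ at a fixed height, after which the energy $\E$ and the mass $\Q$ are $\Hol^1$ on all of $\Leb^2$, and we maximise $-\E/\Q$ subject to $0<\Q\leq\mu$. Three observations then carry the proof.
\begin{enumerate}
\item Mass that escapes to infinity cannot have a better quotient than the supremum. Since $L$ is locally compact and the local part of the problem is convex, every nonzero weak limit of a maximising sequence is a maximiser (Section~\ref{sec:variational}).
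\item At least half of the mass of a difference $u(\cdot+h)-u$ of a solution sits at very low frequencies. This gives an $\Sob^1$ bound and the sharp $\Leb^\infty$ bound (Section~\ref{sec:bounds}).
\item At such small amplitudes, multiplying the maximiser by a factor slightly above $1$ improves the quotient. Its mass must therefore already equal $\mu$ (also Section~\ref{sec:bounds}).
\end{enumerate}
This settles the case $s\leq1$. Larger $s$ are reached in Section~\ref{sec:regularity} through the linear equation satisfied by $u'$.

Several ingredients are borrowed. The long-wave trial function and the use of $xn(x)-(2+q)N(x)$, with $N$ the primitive of $n$, come from~\cite{EGW,Hil}. A cut-off of $n$, there depending on $\mu$, appears in~\cite{Hil}, as does the closing of the amplitude estimate by interpolation. The ratio of energy to mass is central in the work of Benci and Fortunato~\cite{BF}. Frank and Lieb~\cite{FL} show, for the liquid drop model, that its optimum over all masses below a given one is attained by a nonzero limit. Bellazzini and Siciliano~\cite{BS} exclude an interior optimum by differentiating along a scaling, for functionals that control a Sobolev norm. Translating to obtain a nonzero weak limit goes back to Lieb~\cite{Lie}, and Herrmann and Matthies~\cite{HM} treat related convolution equations by maximisation in $\Leb^2$. Our contribution is to make the quotient method work for~\eqref{eq:wave} with no control of derivatives, by means of Proposition~\ref{prop:attained} and Lemma~\ref{lem:difference}.

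\section{Functional-analytic preliminaries}\label{sec:prelim}

\subsection{Spaces}

For $1\leq P<\infty$ let $X\coloneqq\R/P\Z$, with Fourier coefficients $\widehat u(\xi)\coloneqq P^{-1/2}\int_Xu\,e^{-i\xi x}\dd x$ at the frequencies $\xi\in\frac{2\pi}P\Z$. For $P=\infty$ let $X\coloneqq\R$ and $P^{-1}\coloneqq0$. All function spaces consist of real functions on $X$. The norm $\norm u_s$ of $\Sob^s$ is the $\ell^2$ or $\Leb^2$ norm of $\langle\xi\rangle^s\widehat u$. In particular $\norm\cdot_0$ is the norm of $\Leb^2$, whose inner product we write as $\langle\cdot,\cdot\rangle$. We put $\Delta_hu\coloneqq u(\cdot+h)-u$.

For $u\in\Sob^1$, integrating $(u^2)'$ from a minimum point of $u^2$, or from $-\infty$, gives
\begin{equation}\label{eq:agmon}
\norm u_\infty^2\leq P^{-1}\norm u_0^2+2\norm u_0\norm{u'}_0.
\end{equation}

\subsection{Action of $L$}

By Fubini's theorem, convolution over $\R$ with $(2\pi)^{-1/2}K$ multiplies $\widehat u(\xi)$ by $\m(\xi)$ also when $u$ is periodic. Hence $L$ is bounded and self-adjoint on $\Leb^2$ for every $P$. The symbol is continuous and tends to $0$ at infinity, so $\mathrm A_1$~iii) provides an $\epsilon\in(0,\frac14\m(0)]$, fixed from now on, with
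\begin{equation}\label{eq:symbol}
4\epsilon\min\{1,\xi^{2\ell}\}\leq\m(0)-\m(\xi)\lesssim\xi^{2\ell}\qquad\text{for all }\xi\in\R.
\end{equation}
In terms of the nonnegative operator $M\coloneqq\m(0)-L$ and the number $\omega\coloneqq\nu-\m(0)$, equation~\eqref{eq:wave} reads
\begin{equation}\label{eq:M}
Mu+\omega u=n(u).
\end{equation}

\subsection{Cut-off and estimates for $n$}

Fix $a,C_1>0$ such that $\abs{n'(x)}\leq C_1\abs x^q\leq\epsilon$ a.e.\ on $[-a,a]$. For $\abs x>a$ we replace $n(x)$ by $n(a\sgn x)$, keeping the name $n$. This does not affect solutions with $\norm u_\infty<a$. Let
\[
N(x)\coloneqq\int_0^xn(y)\dd y\qquad\text{and}\qquad\rho(t)\coloneqq\min\{C_1t^q,\epsilon\}\quad\text{for }t\in[0,\infty].
\]
Then
\begin{equation}\label{eq:lip}
\abs{n(x)-n(y)}\leq\rho(t)\abs{x-y}\quad\text{if }\abs x,\abs y\leq t,\qquad\text{and}\qquad\abs{N(x)}\leq\tfrac12\rho(\abs x)x^2.
\end{equation}
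By $\mathrm A_2$ we have $(2+q)N(x)=xn_q(x)+o(\abs x^{2+q})$. Hence $N(x)\gtrsim\abs x^{2+q}$ for small $x$ with $\gamma x\geq0$, and
\begin{equation}\label{eq:euler}
xn(x)-2N(x)=qN(x)+o(\abs x^{2+q})\qquad\text{as }x\to0.
\end{equation}

\subsection{Functionals}

For $u\in\Leb^2$ define
\[
\E(u)\coloneqq\tfrac12\langle Mu,u\rangle-\int_XN(u)\dd x\qquad\text{and}\qquad\Q(u)\coloneqq\tfrac12\norm u_0^2.
\]
Both functionals are translation invariant. As $n$ is globally Lipschitz and $n(0)=0$, they are of class $\Hol^1$ on $\Leb^2$, with gradients $Mu-n(u)$ and $u$.

\section{A variational problem on a ball in $\Leb^2$}\label{sec:variational}

In this section we solve~\eqref{eq:M} by showing that
\begin{equation}\label{eq:kappa}
\kappa\coloneqq\sup\left\{-\frac{\E(v)}{\Q(v)}:v\in\Leb^2,\ 0<\Q(v)\leq\mu\right\}
\end{equation}
is attained. Throughout, $0<\mu\leq1$. We have $\kappa\leq\epsilon$ by~\eqref{eq:lip}, and a long wave gives a bound from below.

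\begin{lemma}\label{lem:trial}
There is $\delta\in(0,1]$ such that $\kappa\gtrsim\mu^{q\alpha}$ for all sufficiently small $\mu$ and all $P\in[\delta^{-1}\mu^{-\beta},\infty]$.
\end{lemma}

\begin{proof}
Fix $\varphi\in\Hol_{\mathrm c}^\infty(-\frac12,\frac12)$ with $\gamma\varphi\geq0$ and $\int\varphi^2\dd x=2$. Put $\tau\coloneqq\delta\mu^\beta$ and $v\coloneqq\sqrt{\mu\tau}\,\varphi(\tau\,\cdot)$. Since $P\geq1/\tau$, we may regard $v$ as a smooth function on $X$, and $\Q(v)=\mu$. For small $\mu$, the upper bound in~\eqref{eq:symbol} and the lower bound on $N$ give
\[
\langle Mv,v\rangle\lesssim\norm{v^{(\ell)}}_0^2\eqsim\mu\tau^{2\ell}\qquad\text{and}\qquad\int_XN(v)\dd x\gtrsim\mu(\mu\tau)^{q/2},
\]
with constants independent of $\delta\in(0,1]$. Thus $\kappa\geq(c\delta^{q/2}-C\delta^{2\ell})\mu^{q\alpha}$ by~\eqref{eq:exponents}, where $c,C>0$. The bracket is positive for small $\delta$ because $q<4\ell$.
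\end{proof}

Introduce
\[
\F\coloneqq\E+\kappa\Q\qquad\text{and}\qquad B_\mu\coloneqq\{v\in\Leb^2:\Q(v)\leq\mu\}.
\]
Then $\F\geq0$ on $B_\mu$, and the maximisers of~\eqref{eq:kappa} are exactly the nonzero $u\in B_\mu$ with $\F(u)=0$.

\begin{proposition}\label{prop:attained}
If $\kappa>0$, then the supremum~\eqref{eq:kappa} is attained.
\end{proposition}

\begin{proof}
Let $\{u_k\}_k$ be a maximising sequence, so that $\F(u_k)\to0$.

We first find a nonzero weak limit. Write $v\in\Leb^2$ as $v_\lo+v_\hi$, where $v_\lo$ contains the frequencies $\abs\xi\leq1$ and $v_\hi$ the rest. From $\abs v\leq2\max\{\abs{v_\lo},\abs{v_\hi}\}$ and~\eqref{eq:lip} we get the pointwise bound
\[
N(v)\leq2\rho(2\abs{v_\lo})v_\lo^2+2\epsilon v_\hi^2.
\]
Since $\frac12\langle Mv,v\rangle\geq2\epsilon\norm{v_\hi}_0^2$ by~\eqref{eq:symbol}, it follows that
\[
-\E(v)\leq4\rho\bigl(2\norm{v_\lo}_\infty\bigr)\Q(v).
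\]
As $\kappa>0$, the numbers $\norm{(u_k)_\lo}_\infty$ are bounded away from $0$ for large $k$. After translating each $u_k$, so are the numbers $\abs{(u_k)_\lo(0)}$. Pass to a subsequence with $u_k\rightharpoonup u\in B_\mu$. Then $u\neq0$, because $v\mapsto v_\lo(0)$ is a bounded linear functional on $\Leb^2$.

It remains to show that $\F(u)\leq0$. On the line let $\chi$ be the indicator function of $[-R,R]$, and on the circle let $\chi\coloneqq1$. With $G(x)\coloneqq\frac12(\m(0)+\kappa)x^2-N(x)$ we have $\F(v)=\int_XG(v)\dd x-\frac12\langle Lv,v\rangle$, and therefore
\begin{equation}\label{eq:local}
\F(v)-\F\bigl((1-\chi)v\bigr)=\int_X\chi\,G(v)\dd x-\tfrac12\bigl\langle L(\chi v),(2-\chi)v\bigr\rangle.
\end{equation}
The function $G$ is convex since $\abs{n'}\leq\epsilon<\m(0)$. So the integral in~\eqref{eq:local} is convex and continuous in $v\in\Leb^2$, hence weakly lower semicontinuous. Next, $\widehat{\chi u_k}\to\widehat{\chi u}$ pointwise and boundedly, and thus in square mean on bounded sets of frequencies. As $\m$ vanishes at infinity and $\{u_k\}_k$ is bounded, $L(\chi u_k)\to L(\chi u)$ strongly in $\Leb^2$. The last term in~\eqref{eq:local} therefore passes to the limit along $\{u_k\}_k$. Finally, $\F((1-\chi)u_k)\geq0$ because $(1-\chi)u_k\in B_\mu$. Altogether,
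\[
\F(u)-\F\bigl((1-\chi)u\bigr)\leq\liminf_{k\to\infty}\Bigl[\F(u_k)-\F\bigl((1-\chi)u_k\bigr)\Bigr]\leq0.
\]
On the circle this is the claim. On the line we let $R\to\infty$ and use that $(1-\chi)u\to0$ in $\Leb^2$.
\end{proof}

\begin{lemma}\label{lem:EL}
Every maximiser $u$ of~\eqref{eq:kappa} solves~\eqref{eq:M} for some $\omega\geq\kappa$, and
\begin{equation}\label{eq:gap}
2(\omega-\kappa)\Q(u)=\int_X\bigl[un(u)-2N(u)\bigr]\dd x.
\end{equation}
If $\omega>\kappa$, then $\Q(u)=\mu$.
\end{lemma}

\begin{proof}
Since $u\neq0$ minimises $\E$ on the sphere $\{\Q=\Q(u)\}$, it solves~\eqref{eq:M} with a Lagrange multiplier $\omega$. Testing with $u$ gives
\begin{equation}\label{eq:tested}
2\omega\Q(u)=\int_Xun(u)\dd x-\langle Mu,u\rangle,
\end{equation}
and~\eqref{eq:gap} follows on subtracting $2\kappa\Q(u)=-2\E(u)$. The function $t\mapsto\F(tu)$ is nonnegative as long as $t^2\Q(u)\leq\mu$. At $t=1$ it vanishes and has derivative $2(\kappa-\omega)\Q(u)$. This derivative is consequently nonpositive, and it is zero if $\Q(u)<\mu$.
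\end{proof}

\section{Bounds for the amplitude and the wave speed}\label{sec:bounds}

The following estimate applies to solutions that are merely in $\Leb^2$. Recall that $\rho(\infty)=\epsilon$, so that $\rho(\norm u_\infty)$ makes sense before $u$ is known to be bounded.

\begin{lemma}\label{lem:difference}
Let $u\in\Leb^2$ solve~\eqref{eq:M}, and suppose that $\rho(\norm u_\infty)-\omega\leq\lambda$ for some $\lambda\in(0,2\epsilon]$. Then $u\in\Sob^1$ and
\[
\norm{u'}_0\lesssim\lambda^{1/(2\ell)}\norm u_0.
\]
\end{lemma}

\begin{proof}
The difference $w\coloneqq\Delta_hu$ satisfies $Mw=\Delta_h(n(u))-\omega w$, so~\eqref{eq:lip} gives
\[
\langle Mw,w\rangle\leq\lambda\norm w_0^2.
\]
Put $\xi_0\coloneqq(\lambda/2\epsilon)^{1/(2\ell)}\leq1$. By~\eqref{eq:symbol}, the symbol of $M$ is nonnegative everywhere and at least $2\lambda$ for $\abs\xi>\xi_0$. These frequencies thus account for at most half of $\norm w_0^2$. At the remaining ones, $\abs{\widehat w}=\abs{e^{ih\xi}-1}\abs{\widehat u}\leq\xi_0\abs h\abs{\widehat u}$. Hence
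\[
\norm{\Delta_hu}_0^2\leq2\xi_0^2h^2\norm u_0^2.
\]
Divide by $h^2$ and let $h\to0$, using Fatou's lemma on the Fourier side.
\end{proof}

\begin{proposition}\label{prop:bounds}
For all sufficiently small $\mu$ and all $P\in[\delta^{-1}\mu^{-\beta},\infty]$, every maximiser $u$ of~\eqref{eq:kappa} satisfies
\[
\norm u_1\lesssim\norm u_0,\qquad\omega\eqsim\mu^{q\alpha}\eqsim\norm u_\infty^q\qquad\text{and}\qquad\Q(u)=\mu.
\]
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:trial} and~\ref{lem:EL} show that $\omega>0$, so Lemma~\ref{lem:difference} applies with $\lambda\coloneqq\rho(\norm u_\infty)\leq\epsilon$. Thus $\norm u_1\lesssim\norm u_0$, and in particular $u$ is bounded. Since $\lambda\lesssim\norm u_\infty^q$ and $\mu/P\leq\mu^{2\alpha}$, the same lemma and~\eqref{eq:agmon} yield
\[
\norm u_\infty^2\lesssim\mu^{2\alpha}+\mu\norm u_\infty^{q/(2\ell)}.
\]
Whichever term on the right is the larger, \eqref{eq:exponents} gives $\norm u_\infty\lesssim\mu^\alpha$. Moreover, $\omega\leq\lambda$ by~\eqref{eq:tested} and~\eqref{eq:lip}. The two-sided estimates now follow from the chain
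\[
\mu^{q\alpha}\lesssim\kappa\leq\omega\leq\lambda\lesssim\norm u_\infty^q\lesssim\mu^{q\alpha}.
\]

As for the mass, note that $\int_XN(u)\dd x\geq-\E(u)=\kappa\Q(u)$. Insert~\eqref{eq:euler} into~\eqref{eq:gap}, use $\abs u^{2+q}\lesssim\mu^{q\alpha}u^2$, and divide by $\Q(u)$. This gives
\[
2(\omega-\kappa)\geq q\kappa-o(\mu^{q\alpha})\qquad\text{as }\mu\to0,
\]
uniformly in $P$ and $u$. By Lemma~\ref{lem:trial} the right-hand side is positive for small $\mu$, and then $\Q(u)=\mu$ by Lemma~\ref{lem:EL}.
\end{proof}

From here on we take $\mu$ so small that, in addition, $\norm u_\infty<a$. The maximisers then solve~\eqref{eq:wave} with the original nonlinearity.

\section{Higher regularity and proof of the main results}\label{sec:regularity}

Only the indices $s>1$ remain. For these we use three elementary properties of the Hölder spaces $\Hol^r$, with $r>0$ not an integer. They hold uniformly in $P\in[1,\infty]$, as verified in Appendix~\ref{app:holder}.
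\begin{enumerate}
\item[(H1)] $\norm v_{\Hol^r}\lesssim\norm v_t$ if $r<t-\frac12$.
\item[(H2)] If $f\in\Hol^r([-a,a])$, and $v\in\Hol^r$ is Lipschitz with values in $[-a,a]$, then $\norm{f(v)}_{\Hol^r}$ is bounded in terms of $\norm f_{\Hol^r}$, $\norm v_{\Hol^r}$ and $\norm{v'}_\infty$.
\item[(H3)] $\norm{bv}_t\lesssim\norm b_{\Hol^r}\norm v_t$ if $0\leq t<r$.
\end{enumerate}

\begin{proposition}\label{prop:regularity}
The maximisers in Proposition~\ref{prop:bounds} satisfy $\norm u_s\lesssim\norm u_0$ for every admissible $s$.
\end{proposition}

\begin{proof}
We may assume that $1<s<\varsigma$ and $n\in\Hol^\varsigma([-a,a])$. Note that $4\epsilon\leq\nu\leq\m(0)+\epsilon$.

We first show that $u$ is Lipschitz. Write $(2\pi)^{-1/2}K=K_1+K_2$, where $K_1$ is continuous with compact support and $\norm{K_2}_{\Leb^1(\R)}\leq\epsilon$. The bounded function $w\coloneqq\Delta_hu$ satisfies $\nu w-\Delta_h(n(u))=Lw$, whence
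\[
3\epsilon\norm w_\infty\leq\norm{Lw}_\infty\leq C\norm w_0+\epsilon\norm w_\infty.
\]
Here $K_1*w$ was estimated by the Cauchy--Schwarz inequality. The constant $C$ is independent of $P\geq1$, since a bounded number of periods covers the support of $K_1$. As $\norm w_0\leq\abs h\norm{u'}_0$, we obtain $\norm{u'}_\infty\lesssim\norm{u'}_0\lesssim1$.

Differentiating~\eqref{eq:wave} now gives
\[
u'=f(u)\,Lu',\qquad\text{where }f\coloneqq\frac1{\nu-n'}.
\]
Since $\nu-n'\geq3\epsilon$, the function $f$ is bounded in $\Hol^r([-a,a])$, uniformly in $\nu$, for each $r<\varsigma-1$. Suppose that $\norm u_t\lesssim\norm u_0$ for some $t\in[1,s)$, as we know for $t=1$. Put $t_+\coloneqq\min\{t+\abs\sigma,\,t+\frac14,\,s\}$ and choose a noninteger $r$ with
\[
t_+-1<r<\min\{t-\tfrac12,\,\varsigma-1\}.
\]
Then $\norm{f(u)}_{\Hol^r}\lesssim1$ by (H1) and (H2). So (H3) and $\mathrm A_1$~i) give
\[
\norm{u'}_{t_+-1}\lesssim\norm{Lu'}_{t_+-1}\lesssim\norm u_t\lesssim\norm u_0.
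\]
Hence $\norm u_{t_+}\lesssim\norm u_0$, and we reach $s$ in a number of steps that depends only on $s$ and $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:periodic} and~\ref{thm:solitary}]
Let $\mu$ be small and $P\in[\delta^{-1}\mu^{-\beta},\infty]$. Lemma~\ref{lem:trial} and Proposition~\ref{prop:attained} provide a maximiser $u$. By Lemma~\ref{lem:EL} and Proposition~\ref{prop:bounds}, it solves the original equation~\eqref{eq:wave} with $\nu=\m(0)+\omega$, has $\norm u_0^2=2\mu$, and obeys the stated estimates for speed and amplitude. Proposition~\ref{prop:regularity} and the trivial bound $\norm u_s\geq\norm u_0$ give $\norm u_s\eqsim\mu^{1/2}$.

If $P=\infty$, then $u\in\Sob^1(\R)$ vanishes at infinity. If $C_\star\mu^{-\beta}\leq P<\infty$, then a constant function of mass $\mu$ has square $2\mu/P\leq2\mu^{2\alpha}/C_\star$. On the other hand $\norm u_\infty^2\gtrsim\mu^{2\alpha}$, with a constant independent of $C_\star$. So $u$ is nonconstant once $C_\star\geq\delta^{-1}$ is fixed large enough.
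\end{proof}

\section{An additional consequence}

Neither Section~\ref{sec:prelim} nor Lemma~\ref{lem:difference} uses that $q<4\ell$. They therefore also give the nonexistence result \cite[Theorem~7.1]{Hil}.

\begin{theorem}[Nonexistence]
Assume $\mathrm A_1$ and $\mathrm A_2$, but with $q\geq4\ell$, and let $C_2\geq0$. If $u\in\Leb^2(\R)\cap\Leb^\infty(\R)$ solves~\eqref{eq:wave} with $\nu-\m(0)\geq-C_2\norm u_\infty^q$, and if $\norm u_0$ and $\norm u_\infty$ are small enough, then $u=0$.
\end{theorem}

\begin{proof}
Suppose that $u\neq0$. When $\norm u_\infty$ is small, the cut-off is inactive and Lemma~\ref{lem:difference} applies with $\lambda\coloneqq(C_1+C_2)\norm u_\infty^q$. By~\eqref{eq:agmon},
\[
\norm u_\infty^2\lesssim\norm u_0^2\norm u_\infty^{q/(2\ell)}\leq\norm u_0^2\norm u_\infty^2,
\]
which is impossible for small $\norm u_0$.
\end{proof}

\appendix

\section{Hölder estimates that are uniform in the period}\label{app:holder}

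Properties (H1)--(H3) are classical. We include the proofs to make the independence of $P$ visible.

For (H1), combine Fourier inversion, the bound $\norm{e^{i\xi\,\cdot}}_{\Hol^r}\lesssim\langle\xi\rangle^r$ and the Cauchy--Schwarz inequality. On the line the square of the resulting constant is a multiple of $I\coloneqq\int_\R\langle\xi\rangle^{2r-2t}\dd\xi<\infty$. On the circle $I$ is replaced by $\frac{2\pi}P\sum_\xi\langle\xi\rangle^{2r-2t}\leq2\pi+I$.

Property (H2) is immediate for $r<1$ because $v$ is Lipschitz. It follows for larger $r$ by induction on $\lfloor r\rfloor$, since $(f(v))'=f'(v)v'$ and $\Hol^{r-1}$ is an algebra.

For (H3), we may lower $r$ so that $\lfloor r\rfloor=\lfloor t\rfloor$, and Leibniz' rule then reduces the claim to $0\leq t<r<1$. The case $t=0$ is trivial. For $0<t<1$ we have $1+\int_{-1}^1\abs{e^{ih\xi}-1}^2\abs h^{-1-2t}\dd h\eqsim\langle\xi\rangle^{2t}$ for all $\xi\in\R$, so Plancherel's theorem gives
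\[
\norm v_t^2\eqsim\norm v_0^2+\int_{-1}^1\norm{\Delta_hv}_0^2\,\frac{\mathrm dh}{\abs h^{1+2t}}
\]
uniformly in $P$. Now apply this to $bv$ and use $\norm{\Delta_h(bv)}_0\leq\norm b_{\Hol^r}\bigl(\norm{\Delta_hv}_0+\abs h^r\norm v_0\bigr)$.

\end{document}
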